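\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\fr}{\mathtt{t}}

\title{Simple Word Equations Control\\ the Length of Minimal Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing conjecture that every satisfiable word equation has a solution of singly exponential length, which would place satisfiability in $\NP$. We reduce this conjecture to two classes of simple systems: the quadratic ones, and those in which no variable is repeated in the left-hand sides. If minimal solutions of systems of size $n$ from these classes have length at most $F(n)$, then every satisfiable system of size $n$ has a solution of length at most $F(n^c)^{n^c}$, for an absolute constant $c$. Hence the conjecture holds for all word equations if and only if it holds for these two classes.
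\end{abstract}

\section{Introduction}

In a \emph{word equation} $\alpha=\beta$, both sides are strings of constants and variables, and the task is to replace the variables by words so that the two sides become identical. For example, $x\ta\tb y=y\tb\ta x$ is solved by erasing $x$ and replacing $y$ by $\ta$.

Makanin~\cite{Mak} proved that the existence of a solution is decidable. Plandowski~\cite{Pla04} placed the problem in $\mathsf{PSPACE}$, and Je\.z~\cite{Jez16,Jez22} in nondeterministic linear space. The problem is $\NP$-hard, and whether it belongs to $\NP$ is the central question of the area; see~\cite{DNT} for a recent account. Plandowski and Rytter~\cite{PR} showed that satisfiability can be certified in time polynomial in the size $n$ of the equation and in $\log N$, where $N$ is the length of a minimal solution. It would therefore suffice to prove the conjectured bound $N\le 2^{n^{O(1)}}$. The best known general bound has been doubly exponential since 1999~\cite{Pla99}.

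Much of the work on this question concerns equations in which variables are seldom repeated. Robson and Diekert~\cite{RD} studied \emph{quadratic} equations, where no variable occurs more than twice. Day, Manea and Nowotka~\cite{DMN17} proved $\NP$-completeness already for regular-ordered equations, and proposed such simple classes as a way to understand why word equations are hard. Membership in $\NP$ was later obtained for further quadratic classes~\cite{DMN19}. Day and Manea~\cite{DM} proved it for all equations in which neither side repeats a variable, and Yonemoto~\cite{Yon} for quadratic equations in which one side does not. As far as we know, no bound for classes of this kind was known to imply anything about arbitrary equations.

\medskip
\noindent{\bf The result.} We show that simple equations do control the general case. Call a system of equations \emph{left-regular} if each variable occurs at most once in its left-hand sides taken together, and \emph{simple} if it is quadratic or left-regular. Let $F(n)$ and $G(n)$ be the greatest length of a minimal solution among simple systems and among arbitrary systems of size at most $n$, respectively. Theorem~\ref{thm:main} states that
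\[
G(n)\le F(n^c)^{n^c}
\]
for an absolute constant $c$. So the exponential bound for all word equations is equivalent to the exponential bound for simple systems. We do not prove the latter, and the conjecture itself remains open.

The reduction is not a local rewriting of the equation. In a left-regular system, each position of a variable is a copy of at most one other position. In a quadratic system, the positions that must agree form paths and cycles. A general system may require one word to agree with many others that are themselves constrained. We prove that this additional power contributes only polynomially to the logarithm of the length.

\medskip
\noindent{\bf The method.} The proof is an induction with three ingredients. First, if some solution, however long, uses a new letter a small number of times, then cutting at this letter produces a system with fewer equations (Lemma~\ref{lem:rare}). Second, a long solution can be described by a system of polynomial size which imposes hardly more conditions than there are letters to choose (Proposition~\ref{prop:scale}). Third, for such a system there are two possibilities. Either a rare new letter can be inserted into the solution, or the solution can be rebuilt by solving one quadratic and one left-regular system (Proposition~\ref{prop:dichotomy}). The insertion makes the solution \emph{longer}, but it allows the induction to continue.

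\medskip
\noindent{\bf Related ideas.} Our analysis is guided by the Rips machine~\cite{BF,GLP}. This was applied to equations in groups by Dahmani and Guirardel~\cite{DG}, and to the structure of solution sets in free semigroups by Sela~\cite{Sela}. Proposition~\ref{prop:scale} plays the role of Gaboriau's theorem on independent generators~\cite{Gab}, and its proof adapts Cassaigne's count of bispecial factors~\cite{Cas}. Lemma~\ref{lem:rare} is modelled on the crushing of normal surfaces~\cite{JR}. No result from these papers is needed below.

Two technical proofs are placed in the Appendix.

\section{Preliminaries}

Let $\Sigma$ be an infinite alphabet of constants and $X$ a set of variables. A \emph{symbol} is an element of $\Sigma\cup X$. A \emph{system} $E$ is a finite list of equations $\alpha=\beta$ with $\alpha,\beta\in(\Sigma\cup X)^*$, together with a finite set $\var(E)$ of variables containing those that occur. Its \emph{size} is the total number of its equations, variables and occurrences of symbols.

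A \emph{solution} is a morphism $h$ that fixes the constants, maps each $x\in\var(E)$ to a word $h(x)\in\Sigma^*$, called an \emph{image}, and satisfies all equations. Its \emph{length} $\|h\|$ is the sum of $|h(\alpha)|$ over the equations $\alpha=\beta$. A solution of least length is \emph{minimal}. Erasing a letter that does not occur in $E$ turns solutions into solutions. We define $F$ and $G$ as in the introduction, with the convention that $F(n)\ge2$.

We write $g'\preceq g$ if $|g'(x)|\le|g(x)|$ for all variables $x$. For an integer $K\ge2$, a solution is \emph{$K$-free} if no image has a factor $u^K$ with $u\ne\varepsilon$.

\begin{lemma}[Ko\'scielski and Pacholski~\cite{KP}]\label{lem:exp}
There is $K=2^{O(n^2)}$ such that minimal solutions of systems of size at most $n$, in which all variables occur, are $K$-free.
\end{lemma}

The bound in~\cite{KP} is $2^{O(n)}$ for one equation. Two equations $\alpha=\beta$ and $\alpha'=\beta'$ are equivalent to $\alpha\ta\alpha'\alpha\tb\alpha'=\beta\ta\beta'\beta\tb\beta'$. Pad a system with trivial equations and apply this along a complete binary tree. The result is one equation of size $O(n^2)$ with the same minimal solutions.

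A \emph{straight-line program} for a word is an acyclic grammar generating that word, with one rule $y\to y'y''$ for each nonterminal $y$. Every factor of the word is a product of $O(k)$ nonterminals and letters, where $k$ is the number of rules.

\begin{lemma}[Rytter~\cite{Ryt}]\label{lem:slp}
Let a word of length $\lambda$ be a product of $z$ phrases, each of which is a letter or has another occurrence starting further left. Then it has a straight-line program with $O(z\log^2\lambda)$ rules.
\end{lemma}

The bound in~\cite{Ryt} is $O(z\log\lambda)$ when no phrase overlaps its earlier occurrence. An overlapping phrase is periodic, so by doubling it splits into $O(\log\lambda)$ non-overlapping ones.

A \emph{triangle} is an equation $z=xy$ between symbols. A system is \emph{triangular} if it consists of triangles and all its variables occur. Let $T(n)$ be the maximum of $1$ and the lengths of minimal solutions of triangular systems with at most $n$ equations.

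\begin{lemma}\label{lem:clean}
Let a satisfiable system consist of at most $n$ triangles and of equations whose sides have length at most $1$. Then it has a solution with images of length at most $T(n)$. If some solution erases a variable occurring in a triangle, the bound improves to $T(n-1)$.
\end{lemma}

\begin{proof}
Eliminate the equations that are not triangles by substitution. Substituting $\varepsilon$ into a triangle replaces it by equations with sides of length at most $1$, which are eliminated in turn. A triangular system with at most $n$ equations remains. For the second statement, first add the equation $x=\varepsilon$ for the erased variable $x$.
\end{proof}

Introducing a variable for each prefix of each side now gives $G(n)\le nT(n)$.

\section{The general upper bound}

\begin{theorem}\label{thm:main}
There is a constant $c$ such that $G(n)\le F(n^c)^{n^c}$ for all $n\ge2$.
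\end{theorem}

\begin{corollary}\label{cor:main}
Minimal solutions of all word equations have length $2^{n^{O(1)}}$ if and only if this holds for quadratic systems and for left-regular systems. In that case the satisfiability problem for word equations is $\NP$-complete.
\end{corollary}

The last statement follows from~\cite{PR}. We start the proof of the theorem with the step that reduces the number of triangles.

\begin{lemma}\label{lem:rare}
Let $E$ be a triangular system with $n$ equations, and let $\fr$ be a letter not occurring in $E$. Suppose that $\fr$ occurs in a solution $g$, at most $L$ times in each image. Then $E$ has a solution of length at most $n(L+1)T(n-1)$.
\end{lemma}

\begin{proof}
For a symbol $x$, let $k_x$ be the number of occurrences of $\fr$ in $g(x)$. Introduce variables $x_0,\ldots,x_{k_x}$ for the factors into which these occurrences divide $g(x)$. For a constant $x$, put $x_0=x$. Replace each triangle $z=xy$ by
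\[
z_i=x_i\quad(0\le i<k_x),\qquad z_{k_x}=x_{k_x}y_0,\qquad z_{k_x+i}=y_i\quad(1\le i\le k_y).
\]
The new system is satisfiable and has $n$ triangles. Each of its solutions gives a solution of $E$ through $x=x_0\cdots x_{k_x}$. By Lemma~\ref{lem:clean}, it suffices to find a solution that erases a variable of a new triangle.

Some triangle of $E$ has $k_x>0$ or $k_y>0$. By left-right symmetry, assume the former. Call a new variable \emph{late} if its subscript is positive and a chain of equations between single variables, possibly empty, joins it to a variable of a triangle. Late variables exist. If a new equation contains one, then both sides begin with a late variable and contain no further one. So, as long as all late variables have nonempty images, we may delete the first letter of each and keep a solution. Eventually one of them is erased, and with it a variable of a triangle.
\end{proof}

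To find such a letter we use the \emph{surplus} of a solution $g$ of $E$,
\[
\chi(g)=\sum_{x\in\var(E)}|g(x)|-\|g\|.
\]
This is the number of letters to be chosen minus the number of comparisons between letters. It can be very negative. The next statement replaces the system by one in which it is not. The size of the new system does not depend on the parameter $B$.

\begin{proposition}\label{prop:scale}
There is a constant $c_1$ with the following property. Let $h$ be a $K$-free solution, of length $N$, of a triangular system $E$ with $n$ equations. Let $B\ge2K$ be an integer with $N>B^{c_1n^2}$. Then there are an integer $r\ge N/B^{c_1n^2}$, a system $E'$ of size at most $(2n\log_2K)^{c_1}$ with a solution $g$, and a morphism $\sigma$ fixing the constants and mapping $\var(E)$ into $\var(E')^*$, such that:
\begin{enumerate}
\item $g\sigma=h$, and for every solution $g'$ of $E'$ the morphism $g'\sigma$ solves $E$ and every image of $g'$ is a factor of an image of $g'\sigma$;
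\item $\chi(g)\ge-3nr$;
\item $|\sigma(x)|\le14nKN/(Br)$ for all $x\in\var(E)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:dichotomy}
There is a constant $c_2$ with the following property. Let $g$ be a solution of a system of size at most $s$, where $s\ge2$, and let $M=\sum_x|g(x)|$. Suppose that $\chi(g)\ge-\rho$ for an integer $\rho\ge1$, and that all solutions $g'\preceq g$ are $K$-free. Let $\fr$ be a letter occurring neither in the system nor in $g$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\fr$ occurs in some solution, at most $2M/\rho+1$ times in total;
\item[(b)] some solution has all images of length at most $C\rho$, where $C=(KF(s^{c_2}))^{s^{c_2}}$.
\end{enumerate}
\end{proposition}

The two propositions are proved in Sections~\ref{sec:scale} and~\ref{sec:dichotomy}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be a minimal solution, of length $N$, of a triangular system $E$ with $n$ equations. By Lemma~\ref{lem:exp}, all minimal solutions of $E$ are $K$-free for some $K=2^{O(n^2)}$. Let $s=n^{O(1)}$ be the size bound of Proposition~\ref{prop:scale}, take $C$ from Proposition~\ref{prop:dichotomy}, and put $B=43n^3KC$.

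Assume that $N>B^{c_1n^2}$ and apply Proposition~\ref{prop:scale}. If $g'\preceq g$ solves $E'$, then $g'\sigma$ is again a minimal solution of $E$, so $g'$ is $K$-free by item~1. Hence Proposition~\ref{prop:dichotomy} applies to $E'$ and $g$, with $\rho=3nr$, $M\le sN$, and a new letter $\fr$. Let $g'$ be the solution it provides. In case~(b),
\[
\|g'\sigma\|\le n\cdot\frac{14nKN}{Br}\cdot3nrC=\frac{42}{43}N,
\]
which contradicts minimality. So~(a) holds. By item~1, the letter $\fr$ occurs in $g'\sigma$. By item~3, each image contains it at most
\[
\frac{14nKN}{Br}\Bigl(\frac{2sN}{3nr}+1\Bigr)\le B^{O(n^2)}
\]
times. Lemma~\ref{lem:rare} gives $N\le B^{O(n^2)}T(n-1)$, and this also holds when $N\le B^{c_1n^2}$.

We may take $B$ nondecreasing in $n$, so induction yields $T(n)\le B^{O(n^3)}$. Since $B\le F(n^{O(1)})^{n^{O(1)}}$ and $G(n)\le nT(n)$, the theorem follows.
\end{proof}

\section{Removing redundant conditions}\label{sec:scale}

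In this section we prove Proposition~\ref{prop:scale}. We apply the method of filling the positions (see~\cite{KMP}) to factors of length $k$ instead of letters. We then find a long range of $k$ on which the number of classes is an affine function of $k$. The system $E'$ will describe how factors at the upper end of this range overlap.

For $k\ge2$, a \emph{$k$-window} is a pair $(x,i)$, where $x$ is a variable and $0\le i\le|h(x)|-k$. It stands for the $k$ letters of $h(x)$ that follow the first $i$. A triangle $z=xy$ \emph{links} each $k$-window $(x,i)$ to $(z,i)$, and each $k$-window $(y,i)$ to $(z,|h(x)|+i)$. The connected components are the \emph{$k$-classes}, and $\gamma(k)$ is their number. Windows in one class spell the same word, and their subwindows of a given length and offset again lie in one class. We may thus speak of prefixes and suffixes of classes.

\begin{claim}\label{cl:convex}
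We have $-3n\le\gamma(k+1)-\gamma(k)\le2n$. If $k\ge3$ and no image has length $k-1$, then
\[
\gamma(k+1)-\gamma(k)\ge\gamma(k)-\gamma(k-1),
\]
and in case of equality each $(k+1)$-class is determined by its prefix and suffix $k$-classes.
\end{claim}

\begin{proof}[Proof (Claim~\ref{cl:convex})]
For each triangle $z=xy$, delete the links it gives to the last $k$-windows of $x$ and $y$. This creates at most $2n$ new components. The last windows of the at most $3n$ variables become isolated. The other components correspond, by extension to the right, to the $(k+1)$-classes. This proves the first statement.

For the second, form a bipartite multigraph on two copies of the set of $k$-classes. Each $(k+1)$-class is an edge from its prefix in the first copy to its suffix in the second. Label a vertex of the first copy by its suffix $(k-1)$-class, and a vertex of the second by its prefix $(k-1)$-class. Adjacent vertices have equal labels.

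Conversely, vertices with equal labels are connected. Indeed, every $(k-1)$-window extends to the left, giving a vertex of the first copy, or to the right, giving a vertex of the second. If it extends both ways, these vertices are adjacent. Also, two linked $(k-1)$-windows have linked extensions in at least one direction. So the graph has $2\gamma(k)$ vertices, $\gamma(k+1)$ edges and $\gamma(k-1)$ components. The inequality follows. In case of equality the graph is a forest, and so has no parallel edges.
\end{proof}

Call $k\ge3$ \emph{critical} if some image has length $k-1$ or if $\gamma(k+1)-\gamma(k)\ne\gamma(k)-\gamma(k-1)$. By Claim~\ref{cl:convex}, there are $O(n^2)$ critical values. Each lies in at most two of the intervals $[B^j+1,B^{j+1}+2]$. So, if $c_1$ is large enough, one of the $O(n^2)$ largest $j\ge1$ with $B^{j+1}\le N/n$ gives an interval without critical values. Put $r=B^j$ and $\ell=Br$. Then $r\ge N/B^{c_1n^2}$ and $\ell\le N$.

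The function $\gamma$ is affine on $[r,\ell+1]$. Every symbol $x$ is either \emph{short}, with $|h(x)|<r$, or \emph{long}, with $|h(x)|>\ell+1$. The \emph{code} of a $k$-class, for $r<k\le\ell+1$, is the sequence of classes of its subwindows of length $r+1$. By Claim~\ref{cl:convex} and induction on $k$, a class is determined by its code.

Let $\Gamma$ be the directed graph whose vertices are the $\ell$-classes and whose edges are the $(\ell+1)$-classes, each leading from its prefix to its suffix. The successive windows of a long variable $x$ form a walk $W(x)$ from a vertex $\first(x)$ to a vertex $\last(x)$. These at most $6n$ vertices are \emph{special}. At any other vertex, all windows and links extend in both directions, so there is exactly one incoming and one outgoing edge.

The walks $W(x)$ cover $\Gamma$. Hence its edges split into \emph{arcs}, that is, paths between special vertices with no special vertex inside. The number of arcs exceeds the number of special vertices by $\gamma(\ell+1)-\gamma(\ell)$, so it is at most $8n$. If a walk returns to a vertex after $\delta<\ell$ edges, then the word of that vertex has period $\delta$. As $h$ is $K$-free,
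\begin{equation}\label{eq:return}
\text{two visits of a walk to the same vertex are more than $\ell/K$ edges apart.}
\end{equation}

Consider a triangle $z=xy$ with $z$ long. Since $2r\le\ell$, at least one of $x,y$ is long. If both are, then $W(z)=W(x)\,J\,W(y)$ for a walk $J$ with $\ell$ edges, which we call a \emph{junction}. After $i$ edges of $J$, the border between $x$ and $y$ lies at offset $\ell-i$ of the current window. For a special vertex $v$, \emph{mark} the offsets $0$ and $\ell$, and all offsets obtained in this way from visits of junctions to $v$. Introduce a variable, called an \emph{atom}, for each interval between consecutive marks of $v$. Write $v[q,q']$ for the product of the atoms between the marks $q\le q'$. By~\eqref{eq:return}, $v$ has at most $nK+1$ atoms.

We now define a system $E_0$. For an arc $e$ from $v$ to $v'$ with $d$ edges, introduce variables $p_e,s_e$ and the equation
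\begin{equation}\label{eq:arc}
v[0,\ell]\,s_e=p_e\,v'[0,\ell].
\end{equation}
If junctions traverse $e$, let $q_1<\cdots<q_k$ be the offsets in $v$ at which these traversals begin. In that case, replace~\eqref{eq:arc} by its pieces
\begin{equation}\label{eq:pieces}
\begin{aligned}
v[0,q_1]&=p_e\,v'[0,q_1-d],\\
v[q_i,q_{i+1}]&=v'[q_i-d,q_{i+1}-d]\qquad(1\le i<k),\\
v[q_k,\ell]\,s_e&=v'[q_k-d,\ell].
\end{aligned}
\end{equation}
For a walk $W$ made of arcs, let $p(W)$ and $s(W)$ be the products of the variables $p_e$ and $s_e$ along it. Finally, keep the short variables of $E$, and treat the remaining triangles $z=xy$ as follows.
\begin{itemize}
\item If $z$ is short, keep the triangle.
\item If only $x$ is short, write $W(z)=J\,W(y)$ and add the equation $x=p(J)$.
\item If only $y$ is short, write $W(z)=W(x)\,J$ and add the equation $y=s(J)$.
\end{itemize}
Put $\sigma(x)=x$ for short $x$, and $\sigma(x)=p(W(x))\,\last(x)[0,\ell]$ for long $x$.

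An arc $e$ with $d$ edges spells a word of length $\ell+d$. Let $g$ map $p_e$ and $s_e$ to its prefix and suffix of length $d$, each atom to the factor it stands for, and each short $x$ to $h(x)$. Then $g$ solves $E_0$ and $g\sigma=h$. By~\eqref{eq:return},
\[
|\sigma(x)|\le8n(KN/\ell+1)+nK+1\le14nKN/\ell,
\]
which is item~3 of the proposition.

\begin{claim}\label{cl:sound}
Items 1 and 2 of Proposition~\ref{prop:scale} hold for $E_0$.
\end{claim}

\begin{proof}[Proof (Claim~\ref{cl:sound})]
In any solution of $E_0$, equation~\eqref{eq:arc} holds for every arc. Hence $v[0,\ell]\,s(W)=p(W)\,v'[0,\ell]$ for every walk $W$ between special vertices $v$ and $v'$. Moreover, \eqref{eq:pieces} gives $v[0,q_i]=p_e\,v'[0,q_i-d]$. Along the junction $J$ of $z=xy$ the offset falls from $\ell$ to $0$, so these equalities combine to $\last(x)[0,\ell]=p(J)$. Thus
\[
\sigma(z)=p(W(x))\,p(J)\,\sigma(y)=\sigma(x)\sigma(y)
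\]
holds in the solution. If only $x$ is short, then $\sigma(z)=p(J)\sigma(y)=x\,\sigma(y)$. If only $y$ is short, then $\sigma(z)=p(W(x))\,\last(x)[0,\ell]\,s(J)=\sigma(x)\,y$. So we obtain a solution of $E$. Every arc lies on some $W(x)$, and the common value of the two sides of~\eqref{eq:arc} is then a factor of the value of $\sigma(x)$. This proves item~1.

For item~2, each special vertex contributes $\ell$ to $\chi(g)$. An arc with $d$ edges contributes $2d-(\ell+d)=d-\ell$. With $\mu=\gamma(\ell+1)-\gamma(\ell)\le2n$, these terms add up to
\[
\gamma(\ell+1)-\ell\mu=\gamma(r+1)-r\mu\ge-2nr,
\]
because $\gamma$ is affine on $[r,\ell+1]$. Each of the at most $n$ other equations has length less than $r$ under $g$.
\end{proof}

The system $E_0$ may still be too large, because a junction may run up to $K$ times around a cycle of $\Gamma$. Such repetitions can be compressed, as shown in the Appendix.

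\begin{claim}\label{cl:size}
$E_0$ can be turned into a system $E'$ of size $(2n\log_2K)^{O(1)}$ by operations of two kinds:
\begin{itemize}
\item deleting an equation between two atoms and identifying these atoms;
\item abbreviating a factor of some $v[0,\ell]$ by a new variable $y$, defined by an equation $y=y'y''$.
\end{itemize}
\end{claim}

Both operations induce a bijection between the solutions, and neither makes $\sigma(x)$ longer. The first removes an equation and at most one variable of the same length. The second adds an equation and a variable of the same length. So the surplus does not decrease, and all three items pass to $E'$. This proves Proposition~\ref{prop:scale}.

\section{Rare letters or simple systems}\label{sec:dichotomy}

In this section we prove Proposition~\ref{prop:dichotomy}. The simple systems that arise have few variables but long constant factors. The next lemma, proved in the Appendix, shows that the constants affect the bound only linearly.

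\begin{lemma}\label{lem:constants}
Let a simple system have at most $s$ equations, at most $s$ variables, at most $s$ occurrences of variables, and at most $\rho$ occurrences of constants, where $\rho\ge1$. For every $K$-free solution $g$ there is a solution $g'\preceq g$ whose images have length at most $D(s,K)\rho$, where
\[
D(s,K)=\bigl(3(s+1)(2K+1)(F(42s^2)+1)\bigr)^{s+1}.
\]
\end{lemma}

Fix a system and a solution $g$ as in Proposition~\ref{prop:dichotomy}. If some variable does not occur, mapping it to $\fr$ gives~(a). So assume that all variables occur, and remove those that $g$ erases.

We build a multigraph. Its vertices are the positions in the images $g(x)$, together with one vertex for each constant of the system. For every equation and every index of its solution word there is an edge. Its \emph{left end} and \emph{right end} are the vertices that produce the letter at this index on the two sides. We also attach a loop to each constant. The number of vertices minus the number of edges is $\chi(g)$.

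A \emph{branch} is a set of at most $M/\rho$ vertices that induces a tree and is joined to the remaining vertices by exactly one edge, its \emph{stem}. The end of the stem inside the branch is its \emph{root}. Because of the loops, no branch contains a constant. Any vertex of a branch, together with its descendants, is again a branch. In particular, every edge that meets a branch is a stem. Call the left (right) side of an equation \emph{loose} if some edge of this equation is the stem of a branch rooted at its left (right) end.

\begin{claim}\label{cl:insert}
If both sides of some equation are loose, then (a) holds.
\end{claim}

\begin{proof}[Proof (Claim~\ref{cl:insert})]
Choose branches $S,S'$ rooted on opposite sides of this equation, with stems at indices $i\le i'$, such that $i'-i$ is least. No edge strictly between $i$ and $i'$ is a stem, so none meets $S\cup S'$. Let $u$ be the factor of the solution word at the indices $i+1,\ldots,i'$. Put $w=u\fr$ and $w'=\fr u$, so that $wu=uw'$.

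Insert $w$ after each position in $S\setminus S'$, $w'$ after each position in $S'\setminus S$, and $w'w$ after each position in $S\cap S'$. Both ends of any edge other than the two stems receive the same word. If $i=i'$, both ends of the stem receive $\fr$. If $i<i'$, the text that follows the letter at index $i$, up to and including the insertion at $i'$, reads
\[
[w']\,w\,u\,[w]\ \text{ on the side of $S$},\qquad [w']\,u\,w'\,[w]\ \text{ on the side of $S'$}.
\]
Here $[w']$ is present if and only if the stem of $S$ lies inside $S'$, and $[w]$ is present if and only if the stem of $S'$ lies inside $S$. These words are equal. We have obtained a solution with $|S|+|S'|\le2M/\rho$ occurrences of $\fr$.
\end{proof}

\begin{example}
For $x\ta=\ta y$ with $g(x)=g(y)=\ta$, the positions of $x$ and $y$ are branches rooted on opposite sides. The construction gives the solution $x\mapsto\ta\ta\fr$, $y\mapsto\ta\fr\ta$.
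\end{example}

From now on, assume that no equation has two loose sides. Exchange sides so that every loose side is on the left. Call a variable \emph{light} if one of its positions lies in a branch, and call all other symbols \emph{heavy}. A vertex is light or heavy according to its symbol.

A light variable occurs exactly once in the left-hand sides. To see this, take one of its positions that is the root of a branch. This position is the end of one edge for each occurrence of the variable. The occurrence giving the stem is on a loose side, hence on the left. Every other occurrence gives the stem of a smaller branch, rooted at the opposite end. So that occurrence is on the right.

For a light vertex $u$, let $f(u)$ be the right end of the unique edge whose left end is $u$. All edges not of this form, including the added loops, are \emph{extra}. If the sequence $u,f(u),f^2(u),\ldots$ reaches a heavy vertex, that vertex is the \emph{target} of $u$. A heavy vertex is its own target. The vertices with target $p$ form a tree under the edges that are not extra. Let $\deg(p)$ be the number of ends of extra edges in this tree. Let $U$ be the number of ends of extra edges at vertices without a target. Light vertices correspond bijectively to edges that are not extra, so
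\begin{equation}\label{eq:count}
2\chi(g)=\sum_{p\text{ heavy}}\bigl(2-\deg(p)\bigr)-U.
\end{equation}

Call a vertex \emph{initial} (\emph{final}) if it is an end of an edge at whose index an occurrence of a symbol, on either side, begins (ends). There are at most $2s$ vertices of each kind. Cut the images of heavy symbols before the targets of initial vertices and after the targets of final vertices. This yields at most $4s$ \emph{segments}.

\begin{claim}\label{cl:blocks}
The vertices whose targets lie in a segment $y$ split into \emph{blocks} of $|y|$ consecutive positions of a symbol, whose targets run through $y$ in order. In any equation, no border between symbols of either side falls inside an occurrence of a block. The map $f$ sends blocks of light variables onto blocks of the same segment.
\end{claim}

\begin{proof}[Proof (Claim~\ref{cl:blocks})]
Let $p$ and $p+1$ be consecutive positions of $y$, and let $u$ have target $p$. No vertex of the path $u,f(u),\ldots,p$ is final. Hence each vertex $v$ on it has a successor $v+1$ in the same variable, and $f(v+1)=f(v)+1$ when $v$ is light. So $u+1$ has target $p+1$. Symmetrically, a vertex with target $p+1$ has a predecessor with target $p$. This gives the blocks and the statement about $f$. Only the last position of a block can be final, which gives the statement about borders.
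\end{proof}

It follows that all blocks of $y$ spell the same word, and that $\deg$ has a constant value $\deg(y)$ on $y$.

\begin{claim}\label{cl:degree}
If $|y|>\rho$, then $\deg(y)\ge2$.
\end{claim}

\begin{proof}[Proof (Claim~\ref{cl:degree})]
The trees of the positions $p$ of $y$ are disjoint and of equal size, so each has fewer than $M/\rho$ vertices. If $\deg(p)=1$, the tree of $p$ is a branch. If $\deg(p)=0$, it is a whole component, and removing an edge at $p$ leaves a branch containing $p$. Both cases are impossible, since $p$ is heavy.
\end{proof}

From~\eqref{eq:count} and $\chi(g)\ge-\rho$ we obtain
\begin{equation}\label{eq:small}
\sum_{|y|>\rho}(\deg(y)-2)|y|+\sum_{|y|\le\rho}\deg(y)|y|+U=2\sum_{|y|\le\rho}|y|-2\chi(g)\le10s\rho,
\end{equation}
and all terms on the left are nonnegative by Claim~\ref{cl:degree}. We now shorten $g$ in two steps. Put $D=D(8s,K)$.

First, form a system $Q$ whose variables are the segments $y$ with $|y|>\rho$ and $\deg(y)=2$. For each occurrence of a heavy symbol in a left-hand side, $Q$ equates this occurrence with the part of the right-hand side that it faces. Blocks of a variable $y$ of $Q$ are written as $y$, and all other positions as their letters. This is well defined by Claim~\ref{cl:blocks}. Each variable occurs $\deg(y)=2$ times, so $Q$ is quadratic. Since $\deg(y)\le3(\deg(y)-2)$ when $\deg(y)\ge3$, inequality~\eqref{eq:small} shows that $Q$ has at most $30s\rho$ occurrences of constants.

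The words spelled by the segments form a $K$-free solution of $Q$. Lemma~\ref{lem:constants} replaces them by words that are no longer and have length at most $30sD\rho$. Make this replacement in every block, and call the result $g_1$. It solves the original system. Indeed, a heavy symbol on the left matches what it faces because $Q$ is satisfied. A light variable on the left faces the same sequence of blocks and unchanged letters, by Claim~\ref{cl:blocks}. We have $g_1\preceq g$, so $g_1$ is $K$-free. By~\eqref{eq:small}, the unchanged segments have length at most $10s\rho$. Hence $|g_1(x)|\le120s^2D\rho$ for every heavy symbol $x$.

Second, substitute $g_1(x)$ for every heavy variable $x$. What remains is a left-regular system in the light variables, solved by $g_1$, with at most $120s^3D\rho$ occurrences of constants. Another application of Lemma~\ref{lem:constants} gives a solution of the original system with all images of length at most $120s^3D^2\rho$. For a suitable constant $c_2$ this is at most $C\rho$. So~(b) holds, and Proposition~\ref{prop:dichotomy} is proved.

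\section{Conclusions and Prospects}

We have shown that, up to polynomial changes in the size of the system and in the logarithm of the length, minimal solutions of arbitrary word equations are no longer than those of simple systems. This also applies to weaker bounds. A quasi-polynomial bound on $\log F$ would give a nondeterministic quasi-polynomial algorithm for all word equations. Conversely, if $G(n)\ge2^{2^{n^\delta}}$ for some $\delta>0$ and infinitely many $n$, then the same is true of $F$ with a smaller $\delta$.

What remains is to bound $F$. The polynomial bounds on Nielsen graphs in~\cite{DM,Yon} concern single equations that are both quadratic and left-regular. Left-regular systems in general seem to have received little attention. They can have exponentially long minimal solutions, as the equations $x_0=\ta$ and $x_{i+1}=x_ix_i$ show. For such a system, the map that sends a position to the one it copies is a discrete interval translation map in the sense of Boshernitzan and Kornfeld~\cite{BK}. Tools from that theory may therefore be useful.

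Our reduction concerns lengths. It would be interesting to know whether membership in $\NP$ alone also passes from simple systems to all word equations.

\section*{Appendix}

\noindent{\bf Proof of Claim~\ref{cl:size}:}
\begin{proof}
Call an arc \emph{busy} if some junction begins two traversals of it at most $\ell/3$ edges apart. The codes of its first and last edges then have a period at most $\ell/3$.

At most one busy arc leaves any vertex. Indeed, let the vertex have code $w$, of length $m=\ell-r\ge2\ell/3$. Suppose that two outgoing edges have codes $wa$ and $wb$, with periods $\delta,\delta'\le\ell/3$. Then
\[
a=w[m+1-\delta]=w[m+1-\delta-\delta']=w[m+1-\delta']=b.
\]
Since classes are determined by their codes, the two edges coincide. Symmetrically, at most one busy arc enters any vertex. So the busy arcs form disjoint paths and cycles.

A junction traverses any other arc at most three times, so there are at most $24n^2$ such traversals in total. Call a mark \emph{irregular} if it is $0$ or $\ell$, or if one of these traversals begins or ends at it. There are $O(n^2)$ irregular marks. At every other mark of $v$, a traversal of the busy arc entering $v$ ends and a traversal of the busy arc leaving $v$ begins.

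Hence, in the equations~\eqref{eq:pieces} of a busy arc, every mark strictly inside one of the products of atoms is irregular. All but $O(n^2)$ of these equations therefore equate two atoms, and the others contain $O(n^2)$ atoms in total. Remove the equations between two atoms by the first operation. Then $O(n^3)$ equations remain in the whole system.

We next show that each $v[0,\ell]$, as a word over the identified atoms, is a product of $O(n^3)$ phrases as in Lemma~\ref{lem:slp}. If no busy arc leaves $v$, then all its marks are irregular, and it has $O(n^2)$ atoms. Suppose that a busy arc with $d$ edges leads from $v$ to $v'$. Then $v[0,\ell]$ is a product of $O(n^2)$ phrases, each a single atom or a copy of the factor of $v'[0,\ell]$ at offsets smaller by $d$. The copied factors are disjoint. So applying the same decomposition to $v'$ adds only $O(n^2)$ phrases. After at most $6n$ steps, we reach a vertex that no busy arc leaves, or we return to $v$. In the first case all phrases become single atoms. In the second, each remaining phrase is a copy of a factor of $v[0,\ell]$ that starts further left.

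In particular, each $v[0,\ell]$ contains $O(n^3)$ distinct atoms. It has length at most $nK+1$, so Lemma~\ref{lem:slp} gives it a straight-line program with $O(n^3\log^2(nK))$ rules. Add these rules by the second operation, and write each $v[q,q']$ in the remaining equations as a product of polynomially many nonterminals and atoms.

Finally, the walk $J$ in an equation $x=p(J)$ or $y=s(J)$ has fewer than $r<\ell/K$ edges. By~\eqref{eq:return} it repeats no arc, so this equation has size $O(n)$.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:constants}:}
\begin{proof}
We cut the solution at places that can be recognised locally, in the spirit of~\cite{Pla04,KK}, and regard the pieces as letters.

Put $A=3(s+1)(2K+1)(F(42s^2)+1)$. For some $R\in\{\rho,A\rho,\ldots,A^s\rho\}$, no image has its length in $(R,AR]$. Substitute $g(x)$ for every variable $x$ with $|g(x)|\le R$, and put $\ell=3(s+1)R$. The system now has at most $\ell/3$ occurrences of constants, and the remaining images are longer than $AR\ge K\ell$. It suffices to find a solution of this system with images of length at most $AR$.

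Call a word of length $\ell$ \emph{aperiodic} if it has no period at most $\ell/3$. Two occurrences of such a word start more than $\ell/3$ apart. By the theorem of Fine and Wilf, a word of length at least $\ell$ without aperiodic factors itself has a period at most $\ell/3$. As $g$ is $K$-free, every factor of length $K\ell$ of an image therefore has an aperiodic factor.

For each remaining variable $x$, write $g(x)=u_xm_xv_x$, where the leftmost aperiodic factor starts directly after $u_x$ and the rightmost one is a prefix of $v_x$. Then $|u_x|,|v_x|\le K\ell$. Let $\mathcal A$ be the set of these at most $2s$ aperiodic words. Cut the solution word of every equation wherever a word of $\mathcal A$ starts. Every occurrence of $m_x$ coming from an occurrence of $x$ is cut at both ends. All these occurrences are cut in the same way inside, since the factors that decide this lie within $g(x)$.

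Outside these occurrences, the sides consist of at most $3s$ factors of the form $v_xwu_y$. Here $w$ is made of constants, and $v_x$ or $u_y$ may be absent. Each such factor has length at most $(2K+1)\ell$. A cut strictly inside it comes from a word starting in $w$ or in the last $\ell-1$ letters of $v_x$. Each word of $\mathcal A$ starts at most six times in this stretch, so the factor has at most $12s+1$ pieces.

Replace each distinct piece by a new constant and each $m_x$ by a variable. We obtain a satisfiable simple system of size at most $42s^2$. It has a solution with images of length at most $F(42s^2)$ that uses only the constants occurring in it. Each of these constants stands for a word of length at most $(2K+1)\ell$. Expand them, and let $m'_x$ be the resulting value of $m_x$. Then $x\mapsto u_xm'_xv_x$ is a solution, and its images have length at most $(F(42s^2)+1)(2K+1)\ell=AR$.
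\end{proof}

\end{document}
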